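\documentclass[reqno]{amsart}

\usepackage{amssymb,bbm,mathtools}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sm}[1]{\big(\begin{smallmatrix}#1\end{smallmatrix}\big)}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\mc}[1]{{\mathcal{#1}}}
\newcommand{\id}{\mathbbm 1}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}
\title[The inverse spectral problem]{The inverse spectral problem for first-order systems of arbitrary size: generic uniqueness and connectedness of isospectral sets}
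\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of de Branges, trace-normed real $2\times2$ canonical systems $Ju'=\la wu$ correspond homeomorphically to their Weyl functions.
We determine what remains of this theorem for $2d\times2d$-systems when the trace condition is replaced by $wJ+Jw=2J$.
The map from Hamiltonians to Weyl functions is onto and each of its fibers is cell-like, hence a point or a continuum.
It restricts to a homeomorphism between dense $G_\delta$-sets and is a uniform limit of homeomorphisms.
An example shows that it is not injective when $d\geq2$.
For every size and every indefinite signature we deduce that the trace-normed limit-point systems with a prescribed Weyl function form a non-empty connected set.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the inverse spectral problem for the equation
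$$Ju'+qu=wf$$
on a real interval.
Here $J$, $q$, and $w$ are $n\times n$-matrices such that $J=-J^*$ is constant and invertible, $q=q^*$, and $w\geq0$.
The direct theory is available in great generality.
Ghatasheh and Weikard \cite{GW} developed it for coefficients which are measures.
Redolfi and Weikard \cite{RW} proved that the deficiency indices are at most $n$ and that Green's functions exist even when solutions cannot be continued uniquely, and in \cite{RW2} they obtained Fourier expansions under further assumptions.
Since the deficiency indices are finite, the spectral data of any such equation are described by a matrix-valued analytic function.
One wants to know which functions occur, whether they determine an equation, and, if they do not, what the set of all equations with the same data looks like.

These questions are usually posed for canonical systems, i.e., for $q=0$ and a locally integrable Hamiltonian $w$.
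In 1955 Potapov \cite{Pot} showed that every entire $J$-inner matrix function equal to the identity at $0$ is the monodromy matrix of a canonical system.
For definite $iJ$ Brodski\u{\i} and Kisilevski\u{\i} characterized uniqueness, see \cite{Bro}.
In the 1960s de Branges \cite{dB} solved the problem for real $2\times2$-systems: the Hamiltonians on $[0,\infty)$ with a fixed constant trace are in one-to-one correspondence with the Nevanlinna functions (including $\infty$).
This correspondence is a homeomorphism, see Remling \cite{Rem}.

For $n>2$ fixing the trace is not enough, since one may change the independent variable separately in the summands of a direct sum.
Arov and Dym \cite{AD} obtain existence and uniqueness by adding a chain of pairs of inner functions to the data and imposing regularity conditions.
Other results concern special classes, for instance Dirac-type systems (Lesch and Malamud \cite{LM}) and systems arising from smooth matrix strings (Sakhnovich \cite{Sak}).

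We admit all spectral data and all measurable Hamiltonians.
We take $J$ unitary and replace the trace condition by
\begin{equation}\label{norm}
wJ+Jw=2J.
\end{equation}
For real $2\times2$-systems this says that $\tr w=2$.
For every $n$ it forces the limit-point case.
We write Weyl functions as contractive analytic matrix functions on the upper half-plane, i.e., as Schur functions.

Our main result, Theorem \ref{T:main}, concerns the case where $iJ$ has signature $(d,d)$.
It states that \emph{for every Schur function the Hamiltonians which satisfy \eqref{norm} and have this Weyl function form a non-empty cell-like set}.
In particular, this set is compact and connected, so that a solution of the inverse problem which is locally unique is unique.
Moreover, \emph{the Weyl map is a homeomorphism between a dense $G_\delta$-set of Hamiltonians and a dense $G_\delta$-set of Schur functions, and it is a uniform limit of homeomorphisms between the full spaces}.
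It is not itself a homeomorphism when $d\geq2$ (Theorem \ref{T:ex}).
Theorem \ref{T:conn} is a consequence which does not refer to \eqref{norm}: \emph{for every indefinite signature, the trace-normed limit-point systems with a given Weyl function form a non-empty connected set}.

The proofs neither use nor reprove de Branges' uniqueness theorem.
The parametrization of $2\times2$-systems by a contractive function, viewed as a continuous Schur algorithm, appears in a different gauge in Bessonov, Luki\'c, and Yuditskii \cite{BLY}.
Proving existence by rational approximation goes back to Potapov and de Branges.
Our conclusions parallel the theorems of Kneser, Aronszajn \cite{Aro}, and Orlicz on initial value problems with a continuous right-hand side.
The passage from a dense set of one-point fibers to all fibers was suggested by Zariski's connectedness theorem.

Section \ref{S:pre} introduces the Weyl map, and Section \ref{S:step} inverts it on rational inner functions.
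The main theorem is proved in Section \ref{S:main}.
Section \ref{S:iso} treats other signatures, drops the normalization, and returns to measure coefficients.
The example of non-uniqueness occupies Section \ref{S:ex}.

As for notation, $\bb C_+$ is the open upper half-plane and $\id$ is an identity matrix.
Vectors carry the Euclidean norm $|\cdot|$ and matrices the operator norm $\|\cdot\|$.
A matrix is symmetric if it equals its transpose, which is marked by ${}^\top$.
We write $u\in\mc L^2(w)$ if $\int_0^\infty u^*wu<\infty$.

\section{Preliminaries}\label{S:pre}
If $iJ$ is indefinite, a constant change of the dependent variable brings $J$ into the form required by the following standing hypothesis.

\begin{hyp}\label{H}
We have $n=d_1+d_2$ with $d_1,d_2\geq1$ and $J=-ij$, where $j=\diag(\id,-\id)$ has blocks of sizes $d_1$ and $d_2$.
The function $w:[0,\infty)\to\bb C^{n\times n}$ is bounded, measurable, and non-negative.
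\end{hyp}

Subscripts $1$ and $2$ refer to this block decomposition.
The equation $Ju'=\la wu$ reads $u'=i\la jwu$, and its solutions satisfy
\begin{equation}\label{lag}
(u^*ju)'=-2\Im(\la)\,u^*wu.
\end{equation}
Let $U(\cdot,\la)$ be the fundamental matrix with $U(0,\la)=\id$.
We say that $w$ is in the \emph{limit-point case} if $u^*ju$ tends to $0$ at infinity whenever $\la\in\bb C_+$ and $u$ is a solution in $\mc L^2(w)$.
For such solutions we then have
\begin{equation}\label{flux}
|u_1(x)|^2-|u_2(x)|^2=2\Im(\la)\int_x^\infty u^*wu.
\end{equation}
The Schur class $\mc S$ consists of the analytic functions $S:\bb C_+\to\bb C^{d_2\times d_1}$ with $\|S\|\leq1$.
With locally uniform convergence it is a compact, convex, metrizable space.

\begin{lem}\label{L:weyl}
If $w$ is in the limit-point case, there is an $S\in\mc S$ such that a solution $u$ for $\la\in\bb C_+$ is in $\mc L^2(w)$ if and only if $u_2(0)=S(\la)u_1(0)$.
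Moreover, $S(\la)$ is the only matrix $Z$ for which
\begin{equation}\label{disk}
\sm{\id\\ Z}^*U(x,\la)^*jU(x,\la)\sm{\id\\ Z}\geq0\quad\text{for all $x\geq0$}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{lag} a solution with $u_1(0)=0$ and $u_2(x)=0$ is trivial.
Hence $U_{22}(x,\la)$ is invertible and $Z_x=-U_{22}(x,\cdot)^{-1}U_{21}(x,\cdot)$ is analytic in $\bb C_+$.
The second block of $U\sm{\id\\ Z_x}$ vanishes at $x$, so $Z_x$ satisfies the inequality in \eqref{disk} on $[0,x]$.
In particular $\|Z_x\|\leq1$, and every accumulation point of $Z_x(\la)$ as $x\to\infty$ satisfies \eqref{disk}.

If $Z$ satisfies \eqref{disk}, the columns of $U\sm{\id\\ Z}$ are in $\mc L^2(w)$ by \eqref{lag}.
By \eqref{flux} a solution in $\mc L^2(w)$ is determined by $u_1(0)$.
Thus $Z$ is unique and these columns span all such solutions.
Analyticity of $S=\lim Z_x$ follows from Vitali's theorem.
\end{proof}

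We call $S$ the \emph{Weyl function} and $Y=U\sm{\id\\ S}$ the \emph{Weyl solution}.
By \eqref{flux} the block $Y_1(x,\la)$ is invertible.
The Hamiltonian $w(x+\cdot)$ is in the limit-point case, and its Weyl function
\begin{equation}\label{shift}
S_x=Y_2(x,\cdot)Y_1(x,\cdot)^{-1}
\end{equation}
depends continuously on $x$.
Once $w$ is known on $[0,x)$, each of $S$ and $S_x$ determines the other.

Condition \eqref{norm} says that the diagonal blocks of $w$ are identity matrices, i.e.,
$$w=w_\alpha=\begin{pmatrix}\id&-\alpha^*\\ -\alpha&\id\end{pmatrix},\qquad \|\alpha\|\leq1 .$$
The differential equation is then
$$u_1'=i\la(u_1-\alpha^*u_2),\qquad u_2'=i\la(\alpha u_1-u_2).$$
Let $\mc A$ be the set of all $\alpha\in L^\infty((0,\infty))^{d_2\times d_1}$ with $\|\alpha\|\leq1$ almost everywhere, equipped with the weak-$*$ topology.
It is compact and convex.
Its topology is induced by the norm $\|\alpha\|_*=\sum_{k\geq1}2^{-k}\|\int\alpha f_k\|$, where the $f_k$ are dense in the unit ball of $L^1((0,\infty))$.

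\begin{lem}\label{L:lp}
Every $w_\alpha$ is in the limit-point case, and $\|Y(x,\la)\|\leq C_\la(1+\sqrt x)$ with $C_\la$ independent of $\alpha$.
The map $\pi:\mc A\to\mc S$ which assigns to $\alpha$ the Weyl function of $w_\alpha$ is continuous.
\end{lem}

\begin{proof}
Since $0\leq w\leq2$ we have $|wu|^2\leq2u^*wu$.
If $u\in\mc L^2(w)$ is a solution, then $wu$ and $u'$ are therefore square integrable and $|u(x)|\leq|u(0)|+\sqrt x\,\|u'\|_{L^2}$.
From $wj+jw=2j$ we get $|u^*ju|\leq|u|\,|wu|$.
By \eqref{lag} the function $u^*ju$ has a limit at infinity.
If it were not $0$, we would have $|wu|\geq c/\sqrt x$ for some $c>0$ and all large $x$, which is impossible.
The bound on $Y$ now follows from \eqref{flux}.

Let $\alpha_k\to\alpha$ and fix $\la$.
The associated fundamental matrices are uniformly Lipschitz on bounded intervals, and any locally uniform limit of a subsequence solves the integral equation belonging to $\alpha$.
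Hence they converge to $U$.
Every accumulation point of $\pi(\alpha_k)(\la)$ thus satisfies \eqref{disk} and equals $\pi(\alpha)(\la)$.
In $\mc S$ pointwise convergence implies locally uniform convergence.
\end{proof}

We call $\pi$ the \emph{Weyl map}.
If $\pi(\alpha)=S$, if $V_1$ and $V_2$ are unitary, and if $\rho>0$, a change of variables gives
\begin{equation}\label{sym}
\pi\big(V_2\,\alpha(\rho\,\cdot)\,V_1\big)=V_2\,S(\cdot/\rho)\,V_1 .
\end{equation}

When $d_1=d_2$, the systems with symmetric $\alpha$ are those which become real when $J$ is brought unitarily into the standard form $\sm{0&-\id\\ \id&0}$.
If $X$ and $\tilde X$ are matrix solutions for the same $\la$ and for symmetric $\alpha$ and $\tilde\alpha$, respectively, then
\begin{equation}\label{wr}
(\tilde X_1^\top X_2-\tilde X_2^\top X_1)'=i\la\big(\tilde X_1^\top(\alpha-\tilde\alpha)X_1+\tilde X_2^\top(\alpha-\tilde\alpha)^*X_2\big).
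\end{equation}
Taking $\tilde\alpha=\alpha$ and $\tilde X=X=U\sm{\id\\ Z_x}$ shows that $Z_x$, and hence $\pi(\alpha)$, is symmetric.
We speak of the \emph{real case} when $\mc A$ and $\mc S$ are replaced by their subsets of symmetric functions.

\section{Step functions}\label{S:step}
In this section and the next $d_1=d_2=d$.
All statements hold also in the real case, and we indicate the places where this needs a comment.

Let $\mc A_0$ be the set of those $\alpha\in\mc A$ for which $[0,\infty)$ splits into finitely many intervals on each of which $\alpha$ is constant and unitary.
Let $\mc S_0$ be the set of rational functions in $\mc S$ which are unitary on $\bb R$.

We will use Cayley transforms.
Suppose $|\eta|=1$ and $S\in\mc S$.
If $S(\la)c=-\eta c$ for one $\la$, the maximum principle gives the same for all $\la$.
Therefore
$$C_\eta(S)=i(\eta-S)(\eta+S)^{-1}$$
is defined on the open set $\mc S^\eta=\{S\in\mc S:\det(\eta+S(i))\neq0\}$.
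It is a homeomorphism from $\mc S^\eta$ onto the convex set of Nevanlinna functions, i.e., of analytic $M$ with $\Im M\geq0$.
Its inverse is $M\mapsto\eta(\id+iM)(\id-iM)^{-1}$.
The set $C_\eta(\mc S_0\cap\mc S^\eta)$ consists of the rational Nevanlinna functions which are Hermitian on $\bb R$ away from their poles.
This set is convex.
It is also dense, as one sees by approximating the measure in the Nevanlinna representation by finitely supported ones.
Since $rS\in\mc S^\eta$ for $S\in\mc S$ and $0<r<1$, it follows that $\mc S_0$ is dense in $\mc S$.

\begin{lem}\label{L:rigid}
Suppose $\alpha\in\mc A$ equals a constant unitary matrix $V$ on $(0,\eps)$.
If $\tilde\alpha\in\mc A$ and $\pi(\tilde\alpha)=\pi(\alpha)$, then $\tilde\alpha=V$ almost everywhere on $(0,\eps)$.
\end{lem}

\begin{proof}
Let $S=\pi(\alpha)$, $s>0$, and $|c|=1$.
For $u=Y(\cdot,is)c$ the function $Vu_1-u_2$ is constant on $(0,\eps)$ with value $e=(V-S(is))c$, and $u^*w_\alpha u=|e|^2$ there.
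By \eqref{flux}
$$2s\eps|e|^2\leq1-|S(is)c|^2\leq2|e|.$$
Hence $|e|\leq1/(s\eps)$ and $1-|S(is)c|^2\leq2/(s\eps)$.

Now let $\tilde Y$ be the Weyl solution for $\tilde w=w_{\tilde\alpha}$.
Applying \eqref{flux} to it gives
$$\int_0^\infty|\tilde w\tilde Y(\cdot,is)c|^2\leq\frac2{s^2\eps}\quad\text{and thus}\quad\int_0^\infty|\tilde Y'(\cdot,is)c|^2\leq\frac2\eps .$$
Along some sequence $s\to\infty$ the functions $\tilde Y(\cdot,is)$ therefore converge locally uniformly to a locally absolutely continuous function $X$, while their derivatives converge weakly in $L^2$.
We have $X(0)=\sm{\id\\ V}$ and, almost everywhere, $\tilde wX=0$.
Also $\ran(jX')\subset\ran\tilde w$ almost everywhere, since this condition defines a closed subspace of $L^2$.
Consequently $X^*jX'=0$.

For $x<\eps$ we have $|X(x)c-X(0)c|\leq\sqrt{2x/\eps}<\sqrt2=|X(0)c|$, so $X(x)$ has rank $d$.
The equation $\tilde wX=0$ means $X_2=\tilde\alpha X_1$ and $X_1=\tilde\alpha^*X_2$.
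Thus $X_1^*X_1=X_2^*X_2$, and it follows that $X_1$ is invertible on $[0,\eps)$ and that $\tilde\alpha=X_2X_1^{-1}$ is unitary there.
Now $X^*jX'=0$ becomes $X_2'=\tilde\alpha X_1'$, which says that $(X_2X_1^{-1})'=0$.
\end{proof}

\begin{lem}\label{L:rat}
$\pi(\mc A_0)=\mc S_0$.
\end{lem}

\begin{proof}
If $V$ is unitary, then $\pi(V)=V$ and $(jw_V)^2=0$.
For $\alpha\in\mc A_0$ the matrices $U(x,\cdot)$ are therefore polynomials, and they preserve the form $u^*ju$ when $\la$ is real.
Hence $\pi(\alpha)\in\mc S_0$.

For the converse let $S\in\mc S_0$.
We use induction on the degree of the rational function $\det S$.
By \eqref{sym} we may assume that $S(\infty)=\id$; in the real case one writes $S(\infty)=VV^\top$ with $V$ unitary.
Then $M=C_1(S)$ is defined and vanishes at infinity.
If $M=0$, then $S=\pi(\id)$.
Otherwise
$$M(\la)=\sum_k\frac{B_k^*B_k}{t_k-\la}=B^*(A-\la)^{-1}B,$$
where the $t_k$ are distinct real numbers, each $B_k$ has linearly independent rows, $A=\diag(t_k\id)$, and $B$ is the column of the $B_k$.
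In the real case $B$ may be chosen real.
Let $N$ be the size of $A$.
Then
$$\det S(\la)=\frac{\det(A+iBB^*-\la)}{\det(A-iBB^*-\la)}.$$
No eigenvector of $A$ is annihilated by $B^*$, so all eigenvalues of $A-iBB^*$ lie in the open lower half-plane.
Hence $\det S$ has degree $N$.

Put $\eps=1/(2\|B\|^2)$ and $E=\id-2\eps BB^*$.
Then $E\geq0$ and $\rk E<N$.
For $\la\in\bb C_+$ the matrix $\Xi=A-\la E-iBB^*$ has a negative definite imaginary part, and we may define $\hat S=\id+2iB^*\Xi^{-1}B$.
Using $\Xi-\Xi^*=-2i(\Im(\la)E+BB^*)$ we find
$$\id-\hat S^*\hat S=4\Im(\la)\,(\Xi^{-1}B)^*E\,\Xi^{-1}B,$$
so that $\hat S\in\mc S_0$.
The degree of $\det\hat S=\det(\Xi+2iBB^*)/\det\Xi$ is at most $\rk E$.
By the induction hypothesis $\hat S=\pi(\hat\alpha)$ for some $\hat\alpha\in\mc A_0$.

Let $\alpha=\id$ on $[0,\eps)$ and $\alpha=\hat\alpha(\cdot-\eps)$ on $[\eps,\infty)$.
On $[0,\eps]$ a solution is given by
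$$X_1(x)=\id+(2\la x-i)M,\qquad X_2(x)=\id+(2\la x+i)M .$$
The identity $\Xi(A-\la)^{-1}B=BX_1(\eps)$ gives $M=B^*\Xi^{-1}BX_1(\eps)$ and hence $X_2(\eps)=\hat SX_1(\eps)$.
The columns of $X$ therefore continue to solutions in $\mc L^2(w_\alpha)$, and $\pi(\alpha)=X_2(0)X_1(0)^{-1}=S$.
\end{proof}

\begin{thm}\label{T:step}
Every $S\in\mc S_0$ has exactly one preimage under $\pi$ in $\mc A$, and this preimage lies in $\mc A_0$.
\end{thm}

\begin{proof}
By Lemma \ref{L:rat} we have $S=\pi(\alpha)$ with $\alpha\in\mc A_0$.
If $\pi(\tilde\alpha)=S$, then $\tilde\alpha=\alpha$ on the first step of $\alpha$ by Lemma \ref{L:rigid}.
By \eqref{shift} the two systems still have the same Weyl function after this step is removed, and we may repeat the argument.
On the last, unbounded step we apply Lemma \ref{L:rigid} for every $\eps$.
\end{proof}

Next we show that the elements of $\mc A$ can be approximated by those of $\mc A_0$ in a continuous way.

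\begin{lem}\label{L:approx}
For every $\eps>0$ there is a continuous map $h:\mc A\to\mc A_0$ such that $\|h(\alpha)-\alpha\|_*<\eps$ for all $\alpha\in\mc A$.
\end{lem}

\begin{proof}
Let $\alpha_1,\dots,\alpha_m\in\mc A_0$, let $t=(t_1,\dots,t_m)$ be a probability vector, and let $N\in\bb N$.
Split each interval $[k/N,(k+1)/N)$, $0\leq k<N^2$, into consecutive pieces of lengths $t_1/N,\dots,t_m/N$.
Define $\alpha^{N,t}\in\mc A_0$ to be $\alpha_\ell$ on the $\ell$-th pieces and $\id$ on $[N,\infty)$.
It depends continuously on $t$.
If $\chi_\ell$ is the indicator function of the union of the $\ell$-th pieces, the integral of $\chi_\ell-t_\ell$ over any subinterval of $[0,N]$ is at most $2/N$ in modulus.
Since step functions are dense in $L^1$, it follows that $\alpha^{N,t}\to\sum t_\ell\alpha_\ell$ as $N\to\infty$, uniformly in $t$.

In particular, the closure of $\mc A_0$ is convex.
By the singular value decomposition (Takagi's factorization in the real case) every contraction is the mean of two unitary (symmetric unitary) matrices.
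The closure of $\mc A_0$ thus contains all step functions in $\mc A$ and equals $\mc A$.

Now choose $\alpha_1,\dots,\alpha_m\in\mc A_0$ such that the open balls of radius $\eps/2$ about them cover $\mc A$, and let $t(\cdot)$ be a subordinate partition of unity.
Then $h(\alpha)=\alpha^{N,t(\alpha)}$ has the required property when $N$ is large.
\end{proof}

\section{The Weyl map}\label{S:main}
A non-empty compact set $F\subset\mc A$ is called \emph{cell-like} if, for every neighborhood $\mc U$ of $F$, the inclusion $F\to\mc U$ is homotopic to a constant map.
Such a set has the \v{C}ech cohomology of a point and, in particular, is connected; see Lacher \cite{Lac}.
For the last part of the next theorem we need two results from topology.
Keller \cite{Kel} proved that every infinite-dimensional compact convex subset of $\ell^2$ is homeomorphic to the Hilbert cube.
Chapman \cite{Cha} (see also \cite{FMV}) proved that a continuous surjection between Hilbert cubes whose fibers are cell-like is a uniform limit of homeomorphisms.

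\begin{thm}\label{T:main}
Let $d_1=d_2$.
The following statements hold, and they hold also in the real case.
\begin{enumerate}
\item For every $S\in\mc S$ the fiber $\pi^{-1}(S)$ is non-empty and cell-like.
\item The set $\mc S_1$ of those $S$ which have exactly one preimage is a dense $G_\delta$-set in $\mc S$. The set $\mc A_1=\pi^{-1}(\mc S_1)$ is a dense $G_\delta$-set in $\mc A$, and $\pi:\mc A_1\to\mc S_1$ is a homeomorphism.
\item The map $\pi$ is a uniform limit of homeomorphisms from $\mc A$ onto $\mc S$.
\end{enumerate}
\end{thm}

\begin{proof}
The range of $\pi$ is compact and contains the dense set $\mc S_0$.
Hence $\pi$ is onto.

We prove (2) first.
By compactness, the set of those $S$ whose fiber has diameter at least $1/k$ is closed.
Therefore $\mc S_1$ and $\mc A_1$ are $G_\delta$-sets.
By Lemma \ref{L:rat} and Theorem \ref{T:step} they contain the dense sets $\mc S_0$ and $\mc A_0$.
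Since $\pi$ is a closed map, so is the continuous bijection $\pi:\pi^{-1}(\mc S_1)\to\mc S_1$.
This proves (2) and shows, in particular, that $\pi:\mc A_0\to\mc S_0$ is a homeomorphism.

Now let $F=\pi^{-1}(S)$ and let $\mc U$ be an open neighborhood of $F$.
Choose $\eta$ such that $S\in\mc S^\eta$.
The set $\mc S^\eta\setminus\pi(\mc A\setminus\mc U)$ is an open neighborhood of $S$.
It contains an open neighborhood $\mc V$ of $S$ for which $C_\eta(\mc V)$ is convex.
Then
$$F\subset\pi^{-1}(\mc V)\subset\mc U .$$
Choose $\eps>0$ so that the $\eps$-neighborhood of $F$ lies in $\pi^{-1}(\mc V)$, and take $h$ from Lemma \ref{L:approx}.
The maps $\alpha\mapsto(1-s)\alpha+sh(\alpha)$, $0\leq s\leq1$, deform $F$ within $\mc U$ into the set
$$K=\mc A_0\cap\pi^{-1}(\mc V).$$
The map $C_\eta\circ\pi$ is a homeomorphism from $K$ onto $C_\eta(\mc S_0\cap\mc S^\eta)\cap C_\eta(\mc V)$, which is an intersection of two convex sets.
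Hence $K$ is contractible.
Since $K\subset\mc U$, this proves (1).

Finally, $\mc A$ and $\mc S$ are infinite-dimensional compact convex sets whose points are separated by countably many continuous linear functionals.
They embed affinely in $\ell^2$ and are Hilbert cubes by Keller's theorem.
Chapman's theorem and (1) give (3).
\end{proof}

\begin{cor}
If $\alpha$ is an isolated point of $\pi^{-1}(S)$, or if $\pi^{-1}(S)$ is countable and contains $\alpha$, then $\pi^{-1}(S)=\{\alpha\}$.
In this case $\pi(\alpha_k)\to S$ implies $\alpha_k\to\alpha$.
\end{cor}

\begin{proof}
A connected metric space with more than one point is uncountable and has no isolated points.
The last claim follows from the compactness of $\mc A$.
\end{proof}

Thus, whenever the solution of the inverse problem is unique, it is the limit of the step functions which the proof of Lemma \ref{L:rat} produces from any sequence in $\mc S_0$ converging to $S$.

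\section{Isospectral sets}\label{S:iso}
We now allow $d_1\neq d_2$.
There are then no unitary values for $\alpha$, and we use the fixed point theorem of P.~A.~Smith instead:
if a compact metric space has the \v{C}ech cohomology of a point with coefficients in $\bb Z/2$, then so does the fixed point set of any continuous involution on it.
In particular, this set is non-empty and connected.
See Bredon \cite[Section III.7]{Bre}; the theorem is proved there for finitistic spaces, which include all compact ones.

\begin{thm}\label{T:rect}
For arbitrary $d_1$ and $d_2$ and every $S\in\mc S$ the fiber $\pi^{-1}(S)$ is non-empty, compact, and connected.
It has the \v{C}ech cohomology of a point with coefficients in $\bb Z/2$.
\end{thm}

\begin{proof}
Suppose $d_2<d_1$.
For a $d_2\times d_1$-matrix $Z$ let $Z^\circ$ be the square matrix obtained by appending rows of zeros.
The system belonging to $\alpha^\circ$ is the direct sum of the one belonging to $\alpha$ and of copies of $u'=-i\la u$.
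Hence $\pi(\alpha^\circ)=\pi(\alpha)^\circ$.

Let $F=\pi^{-1}(S^\circ)$, which is cell-like by Theorem \ref{T:main}.
By \eqref{sym}, changing the sign of the last $d_1-d_2$ rows is a continuous involution of $F$.
Its fixed points are precisely the functions $\alpha^\circ$ with $\pi(\alpha)=S$, and Smith's theorem applies.
If $d_1<d_2$ we argue in the same way with columns.
\end{proof}

Next we drop condition \eqref{norm}.
For $S\in\mc S$ let $\mc W(S)$ be the set of all measurable $w\geq0$ with $\tr w=n$ which are in the limit-point case and have the Weyl function $S$.
We give it the weak-$*$ topology.

\begin{thm}\label{T:conn}
For every $S\in\mc S$ the set $\mc W(S)$ is non-empty and connected.
\end{thm}

\begin{proof}
The set $F=\{w_\alpha:\pi(\alpha)=S\}$ is a non-empty subset of $\mc W(S)$.
Let $w\in\mc W(S)$ be arbitrary and define $S_x$ by \eqref{shift}.
For $L>0$ the set
$$G_L=\{(x,\alpha)\in[0,L]\times\mc A:\pi(\alpha)=S_x\}$$
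is compact.
By Theorem \ref{T:rect} its projection to $[0,L]$ is onto and has connected fibers.
Hence $G_L$ is connected, and so is $G=\bigcup_LG_L$.

Assign to $(x,\alpha)\in G$ the Hamiltonian which equals $w$ on $[0,x)$ and $w_\alpha(\cdot-x)$ on $[x,\infty)$.
This is a continuous map from $G$ to $\mc W(S)$, since translation is continuous in $L^1$.
Its range is connected, contains $F$, and has $w$ in its closure.
Thus every $w\in\mc W(S)$ lies in the same component as $F$.
\end{proof}

These results apply to the spectral data of the equations studied in \cite{RW}, where $q$ and $w$ are measures, both endpoints may be singular, and unique continuation may fail.
By \cite[Theorem 4.1]{RW} the deficiency indices $n_\pm$ of the minimal relation do not exceed the size of the equation.
If both are positive, Liv\v{s}ic's characteristic function of that relation is an element of $\mc S$ for $d_1=n_+$ and $d_2=n_-$.
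By Theorem \ref{T:rect} it is the Weyl function of a canonical system of size $n_++n_-$ with a bounded Hamiltonian satisfying \eqref{norm}, and all such Hamiltonians form a compact connected set.

We have not decided whether part (2) of Theorem \ref{T:main} holds for $d_1\neq d_2$, nor whether the fibers of $\pi$ are always arcwise connected.

\section{Example}\label{S:ex}
For $d_1=d_2=1$ de Branges' theorem says that $\pi$ is injective.
We now show that this fails for larger square matrices, even in the real case.

\begin{thm}\label{T:ex}
If $d_1=d_2\geq2$, there are two distinct elements of $\mc A$ with the same Weyl function.
Both are piecewise constant with symmetric unitary values, and their jumps accumulate only at $0$ and $\infty$.
\end{thm}

By taking direct sums it suffices to treat $d_1=d_2=2$.
We will find a non-diagonal $\alpha$ whose Weyl function is diagonal.
With $R=\diag(1,-1)$ we then have $R\alpha R\neq\alpha$ but, by \eqref{sym}, $\pi(R\alpha R)=\pi(\alpha)$.
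This $\alpha$ is self-similar and bifurcates from a diagonal one; the bifurcation is detected by Krasnosel'ski\u{\i}'s degree argument.
Self-similar $2\times2$-systems occur in a different context in \cite{EKLY}.

\subsection*{Scalar systems}
Let $p\geq4$, $\tau>0$, and $0<\ph\leq\pi/2$.
Consider the scalar parameter $\gamma$ which equals $e^{2ik\ph}$ on $(\tau p^k,\tau p^{k+1})$ for $k\in\bb Z$.
Put
$$\sigma=2\tau(p-1)\sin\ph,\qquad z=-\sigma\la,\qquad\Theta_k=p^{-k(k+1)/2}z^{-k},$$
$$g(v)=\sum_{m\geq0}g_mv^m=\prod_{m\geq0}\big(1-2vp^{-m}\cos\ph+v^2p^{-2m}\big)^{-1}.$$
Comparison with $\ph=0$ shows that $|g_m|\leq C(m+1)$ with an absolute constant $C$.
Since $\Theta_{k-1}=zp^k\Theta_k$ and $(1-2v\cos\ph+v^2)g(v)=g(v/p)$, the numbers $y_k=\sum_{m\geq0}g_m\Theta_{k+m}$ satisfy
\begin{equation}\label{rec}
y_{k+1}-2y_k\cos\ph+y_{k-1}=zp^ky_k .
\end{equation}
They grow at most linearly as $k\to-\infty$ and are asymptotic to $\Theta_k$ as $k\to\infty$.

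On the $k$-th interval let $y=y_k$ and let $f$ be the affine function whose values at the left and right endpoints are
\begin{equation}\label{ends}
\frac{y_k\cos\ph-y_{k-1}}{2i\sin\ph}\quad\text{and}\quad\frac{y_{k+1}-y_k\cos\ph}{2i\sin\ph}.
\end{equation}
By \eqref{rec} we have $f'=i\la y$.
The functions
$$u_1=e^{-ik\ph}(f+y/2),\qquad u_2=e^{ik\ph}(f-y/2)$$
are continuous at the points $\tau p^k$ and form a non-trivial solution for $\gamma$ which decays faster than any power of $x$.
Integrating $u_2'=i\la e^{ik\ph}y_k$ gives
$$u_2(0)=-i\la\tau(p-1)\,g(e^{-i\ph}/p)\sum_{k\in\bb Z}p^{-k(k-1)/2}(e^{i\ph}/z)^k .$$
By Jacobi's triple product the zeros of $\pi(\gamma)$ are thus exactly the points $p^ke^{i\ph}/\sigma$, $k\in\bb Z$.

\subsection*{A family of matrix systems}
Let $t\in[1/2,2]$, $r=tp$, and $\delta\in(0,1)$, and define $\psi\in(0,\pi/6]$ by $\sin\psi=1/r$.
From now on $\gamma$ is the scalar parameter with $\tau=1$ and $\ph=\pi/2$, while $\tilde\gamma$ is the one with $\tau=1+\delta$ and $\ph=\psi$.
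Objects belonging to $\tilde\gamma$ carry a tilde.
Let $D=\diag(i,e^{i\psi})$.

The Cayley transform $C_i$ takes symmetric unitary matrices without the eigenvalue $-i$ bijectively to real symmetric matrices, and it preserves the rank of differences.
For small $\beta\in\bb R^2$ put
$$A=\begin{pmatrix}\cos\beta_1&i\sin\beta_1\\ i\sin\beta_1&\cos\beta_1\end{pmatrix},\quad A_-=D^{-1}AD^{-1},\quad\Gamma=C_i(A)-C_i(A_-),\quad v=\begin{pmatrix}1\\ \beta_2\end{pmatrix}.$$
For $\beta=0$ the matrix $\Gamma$ is diagonal and invertible.
Define $B$ by
$$C_i(B)=C_i(A_-)+\frac{\Gamma vv^\top\Gamma}{v^\top\Gamma v}.$$
Then $B-A_-$ and $A-B$ have rank one.
Finally, let $\alpha_\beta=B$ on $(1,1+\delta)$ and $\alpha_\beta=A$ on $(1+\delta,p)$, and extend this function by $\alpha_\beta(px)=D\alpha_\beta(x)D$.

All jumps of $\alpha_\beta$ have rank one.
We have $\alpha_0=\diag(\gamma,\tilde\gamma)$ and $\alpha_{-\beta}=R\alpha_\beta R$, and $\alpha_\beta$ is not diagonal for small $\beta\neq0$.
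By \eqref{sym} the function $S=\pi(\alpha_\beta)$ satisfies
\begin{equation}\label{ss}
S(\la/p)=DS(\la)D .
\end{equation}

Next let
$$\vartheta_0=\sum_{k\in\bb Z}p^{-k^2}\zeta^{-2k},\qquad\vartheta_1=\sum_{k\in\bb Z}p^{-k^2-k}\zeta^{-2k-1}.$$
The quotient $\vartheta_1/\vartheta_0$ is a non-zero odd meromorphic function of $\zeta$ and hence not constant.
Given $p$, we may therefore fix $\zeta$ such that
$$\pi/2<\arg\zeta<\pi,\qquad|\zeta|^2\notin p^{\bb Z},\qquad\Im(\ov{\vartheta_0}\vartheta_1)\neq0 .$$
We put $\la_0=\zeta/\sqrt{\sigma\tilde\sigma}$ and denote the off-diagonal entry of $\pi(\alpha_\beta)(\la_0)$ by $\Phi(\beta,t)$.
This is a continuous function with values in $\bb C=\bb R^2$, and $\Phi(0,t)=0$.

\begin{lem}\label{L:abel}
Fix $p$ and $\delta$.
If $|\beta|$ is sufficiently small, independently of $t$, and if $\Phi(\beta,t)=0$, then $\pi(\alpha_\beta)$ is diagonal.
\end{lem}

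\begin{proof}
Let $S=\pi(\alpha_\beta)$.
For $\beta=0$ the zeros of $\det S$ are $ip^k/\sigma$ and $e^{i\psi}p^k/\tilde\sigma$.
By continuity, compactness of $[1/2,2]$, and Hurwitz's theorem the following holds for small $\beta$: we have $\det S(\la_0)\neq0$, and $\det S$ has zeros $\mu_1,\mu_2\in\bb C_+$ with different arguments such that
\begin{equation}\label{nonres}
|\mu_1\mu_2|/|\la_0|^2\notin p^{\bb Z}.
\end{equation}
Assume that $S_{12}$ vanishes at $\la_0$ but not identically.

Let $\alpha^N\in\mc A_0$ agree with $\alpha_\beta$ on $(p^{-N},p^N)$ and have no jumps outside this interval, and let $S^N=\pi(\alpha^N)$.
We first bound degrees.
Let $X$ be the matrix solution for $\alpha^N$ which equals $\sm{\id\\ \alpha^N}$ on the last step and put $L=\la(\alpha^NX_1-X_2)$.
Between jumps $X_1'=i(\alpha^N)^*L$ and $L'=0$, a system which does not involve $\la$.
At a jump $\Delta$ of $\alpha^N$ the function $L$ changes by $\la\Delta X_1$.
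There are at most $4N$ jumps, each of rank one.
By the Cauchy--Binet formula all $2\times2$-minors of $\sm{X_1(0)\\ L(0)}$ are therefore polynomials in $\la$ of degree at most $4N$.
Since $S^N=\alpha^N(0)-\la^{-1}L(0)X_1(0)^{-1}$ and $L$ vanishes for $\la=0$, we obtain
$$S^N_{12}=\mc P/\mc Q,\qquad\mc Q=\det X_1(0),$$
with polynomials $\mc P$ and $\mc Q$ of degree at most $4N$.
Every pole of $\det S^N=\det X_2(0)/\mc Q$ is a zero of $\mc Q$.

By \eqref{sym} and the continuity of $\pi$ we have $D^kS^N(p^k\,\cdot)D^k\to S$ as $N-|k|\to\infty$.
Hurwitz's theorem provides a number $K$, independent of $N$, such that for $|k|\leq N-K$ the function $S^N_{12}$ has a zero near $p^k\la_0$ at which $\det S^N\neq0$, and $\det S^N$ has zeros near $p^k\mu_1$ and $p^k\mu_2$.
The relative errors are uniformly small and tend to $0$ as $N-|k|\to\infty$.
Since $S^N$ is symmetric and $S^N(\ov\la)^*S^N(\la)=\id$, the conjugates of the former points are also zeros of $S^N_{12}$, and the conjugates of the latter are poles of $\det S^N$.
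We have thus located all but at most $4K$ zeros of each of $\mc P$ and $\mc Q$.

Now define
$$\theta_\mu(\la)=\prod_{k\geq0}\Big(1-\frac{\la}{p^k\mu}\Big)\prod_{k<0}\Big(1-\frac{p^k\mu}{\la}\Big),\qquad
\Pi=\frac{\theta_{\la_0}\theta_{\ov{\la_0}}}{\theta_{\ov{\mu_1}}\theta_{\ov{\mu_2}}}.$$
Form $\Pi_N$ in the same way, but keep only the factors with $|k|\leq N-K$ and use in them the zeros of $\mc P$ and $\mc Q$ just located.
Then $\Pi_N\to\Pi$ locally uniformly in $\bb C_+$, and $S^N_{12}/\Pi_N$ is rational of degree at most $4K$.
Hence $\varrho=S_{12}/\Pi$ is a non-zero rational function.
From $\theta_\mu(p\la)=-(p\la/\mu)\theta_\mu(\la)$ and \eqref{ss} we get
$$|\varrho(\la)/\varrho(p\la)|=|\mu_1\mu_2|/|\la_0|^2 .$$
The left-hand side tends to an integer power of $p$ as $\la\to\infty$, contradicting \eqref{nonres}.
\end{proof}

\begin{lem}\label{L:jac}
The function $\Phi(\cdot,t)$ is differentiable at $\beta=0$.
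If $p$ is large and then $\delta$ is small, its Jacobian determinants at $\beta=0$ for $t=1/2$ and $t=2$ are non-zero and of opposite signs.
\end{lem}

\begin{proof}
Because $\alpha_{-\beta}=R\alpha_\beta R$, the linear part of $\alpha_\beta-\alpha_0$ is off-diagonal.
By unitarity its off-diagonal entry is $ib\,e^{i(k\pi/2+k'\psi)}$ with real $b$ on the intersection of the $k$-th interval of $\gamma$ and the $k'$-th interval of $\tilde\gamma$.
By self-similarity $b$ takes one value $b_1$ on $\Omega_1=\bigcup_k((1+\delta)p^k,p^{k+1})$ and one value $b_2$ on $\Omega_2=\bigcup_k(p^k,(1+\delta)p^k)$.
We have $b_1=\beta_1$.
Also $\partial b_2/\partial\beta_2\neq0$, since the off-diagonal entry of $\partial C_i(B)/\partial\beta_2$ at $\beta=0$ is $\Gamma_{22}$.
The determinant of the linear map $\beta\mapsto(b_1,b_2)$ thus has the same sign for all $t$.

Integrate \eqref{wr} over $(0,\infty)$ for the Weyl solutions of $\alpha_\beta$ and $\alpha_0$ at $\la_0$.
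The first is $O(1+\sqrt x)$ uniformly in $\beta$ and converges locally uniformly to the second, which decays faster than any power.
So there is no boundary term at infinity, and dominated convergence gives
$$\Phi(\beta,t)=\frac{\la_0(b_1I_1+b_2I_2)}{u_1(0)\tilde u_1(0)}+o(|\beta|),\qquad I_\ell=\int_{\Omega_\ell}(y\tilde f+f\tilde y).$$
It remains to show that $\Im(\ov{I_1}I_2)$ has opposite signs for $t=1/2$ and $t=2$.

It suffices to show this for the limit of $\Im(\ov{I_1}I_2)/\delta$ as $\delta\to0$.
In the limit $z=-\zeta\sqrt r$ and $\tilde z=-\zeta/\sqrt r$.
Put $T_e=\sum_kp^ky_{k+e}\tilde y_k$ and $\kappa=-r\cos\psi$.
As $z=r\tilde z$, the recurrences \eqref{rec} for $y$ and $\tilde y$ imply
$$(1-pr)T_1+(1-r/p)T_{-1}=2\kappa T_0 .$$
Using this and \eqref{ends} we find
\begin{align*}
\frac{2iI_1}{p-1}&\to\tfrac12\big((1-pr)T_1-(1-r/p)T_{-1}\big)=-\kappa T_0+(1-pr)T_1,\\
\frac{2iI_2}{p\delta}&\to-(1-r/p)T_0+\kappa T_1 .
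\end{align*}
The determinant of the coefficients is $(1-pr)(1-r/p)-\kappa^2=2-r(p+1/p)$, which is negative.
We are left with determining the sign of $\Im(\ov{T_0}T_1)$.

Inserting the series for $y_k$ and $\tilde y_k$, and setting $g_m=0$ for $m<0$, gives
$$T_e=\sum_{\ell\in\bb Z}c_{\ell-e}P_\ell,\qquad c_\ell=\sum_{m\geq0}g_{\ell+m}\tilde g_mp^{-m},\qquad P_\ell=\sum_{k\in\bb Z}p^k\Theta_{k+\ell}\tilde\Theta_k .$$
Here $P_0=\vartheta_0$ and $P_1=-\vartheta_1/(p\sqrt r)$, so $\Im(\ov{P_0}P_1)$ is non-zero and its sign does not depend on $t$.
From $\Theta_{k-1}=zp^k\Theta_k$ and its analogue for $\tilde\Theta$ we obtain
$$P_{\ell-1}=tp^{\ell+2}P_{\ell+1}.$$
Thus $P_\ell=\nu_\ell P_0$ for even $\ell$ and $P_\ell=\nu_\ell P_1$ for odd $\ell$, where the $\nu_\ell$ are positive and
$$\nu_0=\nu_1=1,\quad\nu_{-1}=tp^2,\quad\nu_{-2}=tp,\quad\nu_{-3}=t^2p^2 .$$
Moreover, $\nu_\ell\leq8$ for $\ell\leq-4$ and $\sum_{\ell\geq2}\ell\nu_\ell=O(p^{-3})$.

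The $c_\ell$ are real and $|c_\ell|\leq C'(1+|\ell|)p^{\min\{\ell,0\}}$ with an absolute constant $C'$.
As $p\to\infty$ we have $\psi\to0$ and $\tilde g_m\to m+1$.
Hence $p^mc_{-m}\to m+1$ for each $m\geq0$.
Collecting terms yields
\begin{align*}
T_0&=(1+o(1))P_0+p\,(2t+o(1))P_1,\\
T_1&=p^{-1}(2+o(1))P_0+(1+3t+o(1))P_1,
\end{align*}
where the four coefficients are real and independent of $\zeta$.
Therefore
$$\Im(\ov{T_0}T_1)=(1-t+o(1))\Im(\ov{P_0}P_1),$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ex}]
Choose $p$ and $\delta$ as in Lemma \ref{L:jac}.
On every sufficiently small circle $|\beta|=\eps$ the functions $\Phi(\cdot,1/2)$ and $\Phi(\cdot,2)$ have no zeros, and their winding numbers about $0$ are $1$ and $-1$ in some order.
Hence $\Phi(\beta,t)=0$ for some $t\in(1/2,2)$ and some $\beta$ with $|\beta|=\eps$.
For small $\eps$ the function $\alpha_\beta$ is not diagonal, while $\pi(\alpha_\beta)$ is diagonal by Lemma \ref{L:abel}.
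Thus $\alpha_\beta$ and $R\alpha_\beta R$ are distinct and have the same Weyl function.
\end{proof}

By Theorem \ref{T:main} these two functions lie in a continuum of real solutions of one inverse problem.
Attaching them as tails to an arbitrary $\alpha$ beyond a large $x$ shows that, for $d_1=d_2\geq2$, the complement of $\mc S_1$ is also dense in $\mc S$.
Finally, $\pi$ has no continuous right inverse in this case.
Such a map would invert $\pi$ on the dense set $\mc A_0$, hence on all of $\mc A$, and $\pi$ would be injective.

\begin{thebibliography}{99}
\bibitem{Aro} N. Aronszajn, \emph{Le correspondant topologique de l'unicit\'e dans la th\'eorie des \'equations diff\'erentielles}, Ann. of Math. (2) \textbf{43} (1942), 730--738.

\bibitem{AD} D. Z. Arov and H. Dym, \emph{Bitangential direct and inverse problems for systems of integral and differential equations}, Cambridge University Press, 2012.

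\bibitem{BLY} R. Bessonov, M. Luki\'c, and P. Yuditskii, \emph{Reflectionless canonical systems, I. Arov gauge and right limits}, arXiv:2011.05261.

\bibitem{dB} L. de Branges, \emph{Hilbert spaces of entire functions}, Prentice-Hall, 1968.

\bibitem{Bre} G. E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{Bro} M. S. Brodski\u{\i}, \emph{Triangular and Jordan representations of linear operators}, American Mathematical Society, 1971.

\bibitem{Cha} T. A. Chapman, \emph{Lectures on Hilbert cube manifolds}, CBMS Regional Conference Series in Mathematics 28, American Mathematical Society, 1976.

\bibitem{EKLY} B. Eichinger, A. Kheifets, M. Luki\'c, and P. Yuditskii, \emph{New universality classes associated to fractals}, arXiv:2607.28379.

\bibitem{FMV} A. Fathi, A. Marin, and Y. M. Visetti, \emph{New proofs of Chapman's CE mapping theorem and West's mapping cylinder theorem}, Proc. Amer. Math. Soc. \textbf{67} (1977), 327--334.

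\bibitem{GW} A. Ghatasheh and R. Weikard, \emph{Spectral theory for systems of ordinary differential equations with distributional coefficients}, J. Differential Equations \textbf{268} (2020), 2752--2801.

\bibitem{Kel} O.-H. Keller, \emph{Die Homoiomorphie der kompakten konvexen Mengen im Hilbertschen Raum}, Math. Ann. \textbf{105} (1931), 748--758.

\bibitem{Lac} R. C. Lacher, \emph{Cell-like mappings and their generalizations}, Bull. Amer. Math. Soc. \textbf{83} (1977), 495--552.

\bibitem{LM} M. Lesch and M. M. Malamud, \emph{The inverse spectral problem for first order systems on the half line}, arXiv:math/9805033.

\bibitem{Pot} V. P. Potapov, \emph{The multiplicative structure of $J$-contractive matrix functions}, Amer. Math. Soc. Transl. (2) \textbf{15} (1960), 131--243; Russian original 1955.

\bibitem{RW} S. Redolfi and R. Weikard, \emph{Green's functions for first-order systems of ordinary differential equations without the unique continuation property}, Integral Equations Operator Theory \textbf{94} (2022), doi:10.1007/s00020-022-02703-6.

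\bibitem{RW2} S. Redolfi and R. Weikard, \emph{On Fourier expansions for systems of ordinary differential equations with distributional coefficients}, J. Funct. Anal. \textbf{286} (2024).

\bibitem{Rem} C. Remling, \emph{Spectral theory of canonical systems}, De Gruyter, 2018.

\bibitem{Sak} A. Sakhnovich, \emph{On the solution of the inverse problem for a class of canonical systems corresponding to matrix string equations}, arXiv:2104.07612.
\end{thebibliography}

\end{document}
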